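\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\OR}{\overline{R}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{On the tower height of ordered Ramsey numbers\\ of bounded-degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{ordered Ramsey number} $\OR(\cH;q)$ of a $k$-uniform hypergraph $\cH$ with linearly ordered vertices is the least $N$ for which every $q$-coloring of the $k$-subsets of $\{1,\dots,N\}$ has a monochromatic order-preserving copy of $\cH$.
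Balko and Vizer asked how large these numbers can be for $3$-uniform hypergraphs of bounded maximum degree.

We determine the tower height of the maximum for every uniformity $k\ge 3$, every degree bound $d\ge1$, and every number $q\ge 2$ of colors.
It is always $k-1$, and it is attained by matchings.
More precisely, there are ordered $k$-uniform matchings $\cM$ on at most $n$ vertices with
\[\OR(\cM;2)\ge \tow_{k-1}(\Omega(n)),\]
while every $n$-vertex ordered $k$-uniform hypergraph $\cH$ of bounded degree satisfies $\OR(\cH;q)\le\tow_{k-1}(2^{(\log n)^{O(1)}})$.
We also show that the function at the top of the tower has to be superpolynomial as soon as $q\ge 3$, and that for $q\ge 4$ the upper bound is tight up to the power of $\log n$.
\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph $H$, let $R(H;q)$ be the least $N$ such that $H$ appears in one color in every $q$-coloring of the hyperedges of the complete hypergraph $K^{(k)}_N$.
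These \emph{Ramsey numbers} are measured on the scale of the \emph{tower functions}, given by $\tow_1(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.
We call $h$ the \emph{height} of $\tow_h$.
For $k\ge3$, the classical results of Erd\H{o}s and Rado~\cite{er52} and of Erd\H{o}s, Hajnal, and Rado~\cite{ehr65} give
\begin{equation}\label{eq-clique}
\tow_{k-1}(\Omega(n^2))\le R(K^{(k)}_n;2)\le\tow_k(O(n)).
\end{equation}
Hypergraphs of bounded maximum degree lie at the opposite end of this scale, as their Ramsey numbers are linear in the number of vertices; see~\cite{cfs09,ds26} and the references there.

This changes when the order of the vertices is prescribed.
An \emph{ordered hypergraph} is a hypergraph whose vertex set is linearly ordered, and a \emph{copy} of it is required to respect the order.
We write $\cK^{(k)}_N$ for the ordered complete $k$-uniform hypergraph on $N$ vertices.
The \emph{ordered Ramsey number} $\OR(\cH;q)$ is the least $N$ such that each $q$-coloring of the hyperedges of $\cK^{(k)}_N$ contains a monochromatic copy of $\cH$.
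The systematic study of these numbers began in~\cite{bckk,clfs} and is surveyed in~\cite{survey}.

In this paper, we determine the tower height of the largest ordered Ramsey numbers of hypergraphs with bounded maximum degree.
It turns out that the height does not depend on the degree.
Pairwise disjoint hyperedges, suitably interleaved, already reach the height of the lower bound in~\eqref{eq-clique}.

\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and all logarithms have base $2$.
The \emph{degree} of a vertex is the number of hyperedges containing it, and a \emph{matching} is a hypergraph in which all degrees are equal to~$1$.
An \emph{interval} is a nonempty set of successive vertices.
For intervals $I$ and $J$, we write $I<J$ if every vertex of $I$ precedes every vertex of $J$.
A \emph{transversal} of disjoint sets consists of exactly one vertex from each of them.

Let $\cF$ be an ordered $k$-uniform hypergraph on $[t]$.
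Intervals $I_1<\dots<I_t$ of an ordered $k$-uniform hypergraph $\cG$ form an \emph{$\cF$-minor} if, for every hyperedge $\{i_1,\dots,i_k\}$ of $\cF$, some transversal of $I_{i_1},\dots,I_{i_k}$ is a hyperedge of~$\cG$.
This is the hypergraph form of the interval minors of Fox~\cite{fox13}.
A \emph{monochromatic $\cF$-minor} in a coloring is an $\cF$-minor in one of its color classes.

For $t\ge k$ and $w\ge k-1$, the \emph{band} $\cB^{(k)}_{t,w}$ is the ordered hypergraph on $[t]$ whose hyperedges are all $k$-sets $e$ with $\max e-\min e\le w$.
It is unchanged by reversing the order, and $\cB^{(k)}_{t,t}=\cK^{(k)}_t$.
The constants in the asymptotic notation may depend on the uniformity, the maximum degree, and the number of colors.

\subsection{Previous results}

For graphs, the situation is well understood.
Conlon, Fox, Lee, and Sudakov~\cite{clfs} proved that $\OR(\cG;2)\le n^{O(\log n)}$ for all $n$-vertex ordered graphs $\cG$ of bounded degree.
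They and, independently, Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} found ordered matchings $\cM$ on $n$ vertices with
\begin{equation}\label{eq-graphs}
\OR(\cM;2)\ge n^{\Omega(\log n/\log\log n)}.
\end{equation}

For $k\ge3$, the main examples have been paths.
Moshkovitz and Shapira~\cite{ms14} showed that the monotone tight path $\cB^{(k)}_{n,k-1}$, which has maximum degree $k$, has two-color ordered Ramsey number $\tow_{k-1}(\Theta(n))$.
Cox and Stolee~\cite{cs16} treated monotone paths in which successive hyperedges overlap in fewer vertices.
For these paths the height of the tower is governed by the maximum degree rather than by the uniformity, and for maximum degree $2$ the growth is polynomial.
They also gave upper bounds for $k$-uniform matchings with some restricted orderings.

Balko and Vizer~\cite{bv22} proved the bound $2^{O(n^{2-\varepsilon})}$ for ordered $3$-uniform hypergraphs of bounded degree whose hyperedges are transversals of three fixed intervals.
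Chen, He, Lin, and Liu~\cite{chll26} extended their theorem to weakly degenerate hypergraphs.
For arbitrary orderings, Balko and Vizer asked for a nontrivial upper bound in the $3$-uniform bounded-degree case, and they asked whether the growth can be superexponential.

Tower-type lower bounds are also known for some unordered hypergraphs with small intersections of hyperedges.
He, Nie, Wigderson, and Yu~\cite{hnwy} obtained them for linear hypergraphs versus cliques.
Basu, Dob\'ak, R\"odl, and Sales~\cite{bdrs} obtained them for partial Steiner systems with four colors.
Both papers adapt the stepping-up method, and they are the closest earlier uses of it that we know of.

\section{Our results}

Our main result shows that, in contrast with monotone paths, a small maximum degree does not lower the tower.
The previous examples of height $k-1$ had maximum degree at least $k$.
We get the same height with maximum degree $1$.

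\begin{theorem}\label{thm-main}
For every $k\ge3$, there is a constant $c=c(k)>0$ such that, for every sufficiently large $n$, there are ordered $k$-uniform matchings $\cM$ and $\cM'$ on at most $n$ vertices with
\begin{enumerate}[label=(\roman*)]
\item $\OR(\cM;2)\ge\tow_{k-1}(cn)$,
\item $\OR(\cM';3)\ge\tow_{k-1}\left(n^{c\log\log n/\log\log\log n}\right)$,
\item $\OR(\cM';4)\ge\tow_{k-1}\left(n^{c\log n/\log\log n}\right)$.
\end{enumerate}
\end{theorem}

Both matchings are explicit.
Every hyperedge of $\cM$ is contained in an interval whose length is bounded in terms of $k$, so $\cM$ even has bounded bandwidth.

The usual analysis of the stepping-up coloring of Erd\H{o}s and Hajnal (see~\cite{grs}) compares hyperedges that share all but one vertex, and a matching has no such hyperedges.
We prove a stepping-up lemma for minors instead, in which different hyperedges only have to meet the same intervals.

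The next bound shows that the height in Theorem~\ref{thm-main} is the right one.
Its proof combines two known arguments.
One is the reduction of Erd\H{o}s and Rado~\cite{er52}, which was connected to ordered Ramsey numbers in~\cite[Section~5]{clfs}, and the other is a standard embedding argument for graphs.

\begin{proposition}\label{prop-upper}
For all $k\ge3$, $d\ge1$, and $q\ge2$, there is a constant $C$ such that every ordered $k$-uniform hypergraph $\cH$ on $n\ge 2$ vertices with maximum degree at most $d$ satisfies
\[\OR(\cH;q)\le\tow_{k-1}\left(2^{C(\log n)^{2^q}}\right)\qquad\text{and}\qquad\OR(\cH;2)\le\tow_{k-1}\left(n^{C\log n}\right).\]
\end{proposition}

Let $f_{k,d,q}(n)$ be the maximum of $\OR(\cH;q)$ over all ordered $k$-uniform hypergraphs $\cH$ with at most $n$ vertices and maximum degree at most $d$.
The two results combine as follows.

\begin{corollary}\label{cor-height}
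For all fixed $k\ge3$, $d\ge1$, and $q\ge2$,
\[f_{k,d,q}(n)=\tow_{k-1}\left(2^{(\log n)^{\Theta(1)}}\right).\]
For $q\ge3$, there is no bound of the form $f_{k,d,q}(n)\le\tow_{k-1}(n^{O(1)})$.
\end{corollary}

For $k=3$, this answers the first question of Balko and Vizer up to a quasipolynomial in the exponent.
It also gives superexponential growth for three or more colors.
Their second question was posed for two colors, and our results do not settle that case.
Nor do they determine the exact function at the top of the tower; see Section~\ref{sec-open}.

Since our colorings avoid minors, they avoid many hypergraphs at once.
In particular, the height $k-1$ is typical for ordered matchings.
It also occurs for unordered hypergraphs of large girth, with only two colors.
Here the \emph{girth} is the length of a shortest Berge cycle.

\begin{corollary}\label{cor-random}
Let $k\ge3$ and $g\ge2$ be fixed.
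\begin{enumerate}[label=(\roman*)]
\item If $k$ divides $n$ and $\cM$ is a uniformly random $k$-uniform matching with vertex set $[n]$, then $\OR(\cM;2)\ge\tow_{k-1}(n^{1/k-o(1)})$ with probability $1-o(1)$.
\item There is $\gamma=\gamma(k,g)>0$ such that, for every sufficiently large $n$, some $k$-uniform hypergraph $H$ on $n$ vertices with girth larger than $g$ satisfies $R(H;2)\ge\tow_{k-1}(n^{\gamma})$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{thm-main}}

We derive Theorem~\ref{thm-main} from the following statement about minors.

\begin{theorem}\label{thm-minor}
For every $k\ge3$, there are constants $c>0$ and $w$ such that, for every sufficiently large $t$, the hyperedges of $\cK^{(k)}_N$ have
\begin{enumerate}[label=(\roman*)]
\item a $2$-coloring with no monochromatic $\cB^{(k)}_{t,w}$-minor, for some $N\ge\tow_{k-1}(ct)$,
\item a $3$-coloring with no monochromatic $\cK^{(k)}_t$-minor, for some $N\ge\tow_{k-1}(t^{c\log\log t/\log\log\log t})$,
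\item a $4$-coloring with no monochromatic $\cK^{(k)}_t$-minor, for some $N\ge\tow_{k-1}(t^{c\log t/\log\log t})$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\cH$ has an $\cF$-minor, then so does every ordered hypergraph containing a copy of $\cH$.
Indeed, it suffices to replace each interval of $\cH$ by the smallest interval containing its image.
Hence a coloring with no monochromatic $\cF$-minor has no monochromatic copy of $\cH$.

Let $\cF$ be an ordered $k$-uniform hypergraph without isolated vertices.
Replace each vertex $v$ by an interval that has one vertex $v_e$ for every hyperedge $e\ni v$, and replace each hyperedge $e$ by $\{v_e\colon v\in e\}$.
The result is an ordered matching on $k|E(\cF)|$ vertices with an $\cF$-minor.

The band $\cB^{(k)}_{t,w}$ has at most $t\binom{w}{k-1}$ hyperedges, so it gives a matching $\cM$ on at most $n$ vertices for some $t=\Omega(n)$.
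Similarly, $\cK^{(k)}_t$ with $t=\lfloor n^{1/k}\rfloor$ gives a matching $\cM'$ on at most $n$ vertices.
The three bounds now follow from Theorem~\ref{thm-minor} after decreasing $c$.
\end{proof}

The rest of this section is devoted to Theorem~\ref{thm-minor}.
We first describe how intervals sit in a binary tree and prove the stepping-up lemma.
We then construct the colorings for $k=3$.

For a positive integer $L$, let $V_L=\{0,1,\dots,2^L-1\}$.
A \emph{dyadic interval of level $\ell$} is a subset of $V_L$ of the form $\{a2^\ell,\dots,(a+1)2^\ell-1\}$ with an integer $a$.
Any two dyadic intervals are nested or disjoint.
For distinct $x,y\in V_L$, let $\delta(x,y)\in[L]$ be the level of the smallest dyadic interval containing $x$ and $y$.
If $x<y<z$, then $x$ and $z$ lie in different halves of the smallest dyadic interval containing them, and $y$ shares its half with exactly one of them.
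Therefore
\begin{equation}\label{eq-delta}
\delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
For a set $\{x_1<\dots<x_{k+1}\}\subseteq V_L$, we write $\delta_j=\delta(x_j,x_{j+1})$ for $j\in[k]$.
The set is \emph{rising} if $\delta_1<\dots<\delta_k$, it is \emph{falling} if $\delta_1>\dots>\delta_k$, and it is \emph{monotone} in either case.

Now consider intervals $I_1<\dots<I_{2m+1}$ of $V_L$.
The function $\delta$ need not be constant on $I_i\times I_j$, but we can control it after grouping the intervals in pairs.
For $i\in[m]$, the $i$th \emph{block} is $I_{2i-1}\cup I_{2i}$, and the $(m+1)$st block is $I_{2m+1}$.
Let $p_i$ be the first vertex of the $i$th block.
The \emph{profile} of the intervals is the sequence $h_1,\dots,h_m$, where $h_i=\delta(p_i,p_{i+1})$.
By~\eqref{eq-delta}, neighboring terms of the profile are distinct.

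Let $x<y$, where $x$ is in the $a$th block and $y$ is in the $b$th block.
If $a<i<b$, then $x<p_i<p_{i+1}\le y$.
If $b\le m$, then $p_a\le x<y<p_{b+1}$.
Thus~\eqref{eq-delta} gives
\begin{equation}\label{eq-profile}
\delta(x,y)\ge h_i\ \text{ whenever } a<i<b,\qquad\text{and}\qquad\delta(x,y)\le\max_{a\le i\le b}h_i\ \text{ whenever } b\le m.
\end{equation}

Our first lemma turns a monotone stretch of the profile into a minor of smaller uniformity on the set of levels.

\begin{lemma}\label{lem-run}
Let $t\ge k\ge2$ and $w\ge k-1$.
Let $\cG$ be a $k$-uniform hypergraph on $[L]$ and let $\cG'$ be a $(k+1)$-uniform hypergraph on $V_L$ such that $\{\delta_1,\dots,\delta_k\}\in E(\cG)$ for every monotone hyperedge of $\cG'$.
Suppose that $I_1<\dots<I_{2m+1}$ form a $\cB^{(k+1)}_{2m+1,4w+4}$-minor in $\cG'$ and that some $2t+1$ successive terms of their profile form a monotone sequence.
Then $\cG$ has a $\cB^{(k)}_{t,w}$-minor.
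\end{lemma}

\begin{proof}
Let $h_r,\dots,h_{r+2t}$ be monotone.
For $j=0,\dots,t$, let $X_j=I_{2(r+2j)-1}$, which lies in the $(r+2j)$th block.

Suppose first that the sequence is increasing.
For $b\in[t]$, let $J_b$ be the interval $[h_{r+2b-1},h_{r+2b}]$ of $[L]$.
Then $J_1<\dots<J_t$, and~\eqref{eq-profile} shows that $\delta(x,y)\in J_b$ for all $x\in X_a$ and $y\in X_b$ with $a<b$.
Let $\{b_1<\dots<b_k\}$ be a hyperedge of $\cB^{(k)}_{t,w}$.
The positions of $X_{b_1-1},X_{b_1},\dots,X_{b_k}$ in the list $I_1,\dots,I_{2m+1}$ differ by at most $4w+4$, so some transversal of these intervals is a hyperedge of $\cG'$.
This transversal has $\delta_j\in J_{b_j}$ for every $j\in[k]$.
In particular, it is rising.
Thus $\{\delta_1,\dots,\delta_k\}$ is a hyperedge of $\cG$ and a transversal of $J_{b_1},\dots,J_{b_k}$, as required.

If the sequence is decreasing, we put $J_a=[h_{r+2a+1},h_{r+2a}]$ for $a=0,\dots,t-1$.
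Then $J_{t-1}<\dots<J_0$, and $\delta(x,y)\in J_a$ for all $x\in X_a$ and $y\in X_b$ with $a<b$.
Given $0\le a_1<\dots<a_k<t$ with $a_k-a_1\le w$, some transversal of $X_{a_1},\dots,X_{a_k},X_{a_k+1}$ is a hyperedge of $\cG'$.
It is falling and has $\delta_j\in J_{a_j}$ for every $j\in[k]$.
Since the band is unchanged by reversal, we again obtain the minor.
\end{proof}

We can now raise the uniformity without adding colors, at the cost of constant factors in the length and the width of the band.
The coloring is the one of Erd\H{o}s and Hajnal.

\begin{lemma}\label{lem-step}
Let $t\ge k\ge3$, $w\ge k-1$, and $q\ge2$.
If some $q$-coloring of the $k$-subsets of $[L]$ has no monochromatic $\cB^{(k)}_{t,w}$-minor, then some $q$-coloring of the $(k+1)$-subsets of $V_L$ has no monochromatic $\cB^{(k+1)}_{8t+2k+7,\,4w+4}$-minor.
\end{lemma}

\begin{proof}
Let $\chi$ be the given coloring, with colors $1,\dots,q$.
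A monotone $(k+1)$-set receives the color $\chi(\{\delta_1,\dots,\delta_k\})$.
A set with $\delta_1<\delta_2>\delta_3$ receives color $1$, and every remaining set receives color $2$.

Put $m=4t+k+3$, so that $2m+1=8t+2k+7$.
Suppose for contradiction that $I_1<\dots<I_{2m+1}$ form a $\cB^{(k+1)}_{2m+1,4w+4}$-minor in some color $\alpha$.
Let $h_1,\dots,h_m$ be their profile and let $3\le i\le m-k$.
We show that a local extremum of the profile at $i$ determines~$\alpha$.

If $h_{i-1}<h_i>h_{i+1}$, consider the $k+1$ intervals with indices
\[2i-3,\quad 2i-2,\quad 2i+1,\ 2i+2,\ \dots,\ 2i+k-1.\]
The first two form the $(i-1)$st block and the next two form the $(i+1)$st block.
By~\eqref{eq-profile}, every transversal of them has $\delta_1\le h_{i-1}$, $\delta_2\ge h_i$, and $\delta_3\le h_{i+1}$.
Thus every transversal has color $1$.

If $h_{i-1}>h_i<h_{i+1}$, consider the $k+1$ intervals with indices
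\[2i-4,\quad 2i-1,\quad 2i,\quad 2i+3,\ \dots,\ 2i+k.\]
The first four lie in the blocks $i-2$, $i$, $i$, and $i+2$.
Every transversal of them has $\delta_1\ge h_{i-1}$, $\delta_2\le h_i$, and $\delta_3\ge h_{i+1}$.
Thus every transversal has color $2$.

In both lists, the indices differ by at most $k+4\le4w+4$, so some transversal has color $\alpha$.
Hence a local maximum forces $\alpha=1$ and a local minimum forces $\alpha=2$, and the two cannot both occur.
Local maxima and local minima alternate, so at most one of the $4t+1$ terms $h_3,\dots,h_{m-k}$ is a local extremum.
Consequently, $2t+1$ successive terms form a monotone sequence.
Lemma~\ref{lem-run}, applied to the classes of color $\alpha$ in the two colorings, gives a monochromatic $\cB^{(k)}_{t,w}$-minor in $\chi$, a contradiction.
\end{proof}

It remains to treat triples.
By~\eqref{eq-delta}, every triple is rising or falling.

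\begin{lemma}\label{lem-direction}
If $I_1<\dots<I_{2m+1}$ form a $\cB^{(3)}_{2m+1,4}$-minor in the hypergraph of all rising triples of $V_L$, or in the hypergraph of all falling triples of $V_L$, then $h_2,\dots,h_m$ is strictly monotone.
\end{lemma}

\begin{proof}
Let $2\le i\le m-1$.
In the first case, some transversal of $I_{2i-2},I_{2i+1},I_{2i+2}$ is rising, and~\eqref{eq-profile} gives $h_i\le\delta_1<\delta_2\le h_{i+1}$.
In the second case, some transversal of $I_{2i-1},I_{2i},I_{2i+3}$ is falling, and $h_i\ge\delta_1>\delta_2\ge h_{i+1}$.
\end{proof}

With more colors, we can also record a coloring of the pairs of levels.
The $4$-coloring below is the classical one~\cite{grs}.
The $3$-coloring was used for cliques by Conlon, Fox, and Sudakov~\cite{cfs10}.

\begin{lemma}\label{lem-triples}
Let $t\ge2$ and let $\chi$ be a red-blue coloring of the pairs from $[L]$ with no monochromatic $\cK^{(2)}_t$-minor.
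\begin{enumerate}[label=(\roman*)]
\item Some $4$-coloring of the triples from $V_L$ has no monochromatic $\cK^{(3)}_{4t+5}$-minor.
\item If, in addition, every blue clique of $\chi$ has fewer than $\log t$ vertices, then some $3$-coloring of the triples from $V_L$ has no monochromatic $\cK^{(3)}_{t(4t+2)}$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(i), the color of a triple records whether it is rising or falling, together with $\chi(\{\delta_1,\delta_2\})$.
A monochromatic $\cK^{(3)}_{4t+5}$-minor has $2m+1$ intervals, where $m=2t+2$.
By Lemma~\ref{lem-direction}, the $2t+1$ terms $h_2,\dots,h_m$ of its profile are monotone.
Lemma~\ref{lem-run} with $k=2$ and $w=t$ then gives a monochromatic $\cK^{(2)}_t$-minor in $\chi$, which is impossible.

For part~(ii), we give a triple color $3$ if $\{\delta_1,\delta_2\}$ is blue.
Otherwise we give it color $1$ if it is rising and color $2$ if it is falling.
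Since $t(4t+2)\ge4t+5$, the argument for part~(i) excludes a minor in colors $1$ and $2$.
Suppose that $t(4t+2)$ intervals form a complete minor in color $3$.

For each of these intervals $I$, let $D(I)$ be the smallest dyadic interval containing $I$.
If $|I|\ge2$, then $I$ meets both halves of $D(I)$, and so it contains the two middle vertices of $D(I)$.
It follows that the sets $D(I)$ are distinct.
By Dilworth's theorem, either $t$ of them are pairwise disjoint or $4t+2$ of them are nested.

Suppose that $t$ of them are pairwise disjoint.
Then $\delta$ is constant on $I\times I'$ for any two of the corresponding intervals.
Choosing one vertex from each of these intervals, we obtain a set $S$ of $t$ vertices in which all triples have color $3$.
As long as $|S|\ge2$, split $S$ between the two halves of the smallest dyadic interval containing it, select a vertex from a smaller part, and replace $S$ by the other part.
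This takes $s\ge\log t$ steps.
Let $z_1,\dots,z_s$ be the selected vertices, let $z_{s+1}$ be the last remaining vertex, and let $\lambda_1>\dots>\lambda_s$ be the levels of the dyadic intervals that were split.
Then $\delta(z_a,z_b)=\lambda_a$ for $a<b$.
For $a<b\le s$, the triple $\{z_a,z_b,z_{s+1}\}$ therefore has $\{\delta_1,\delta_2\}=\{\lambda_a,\lambda_b\}$.
Thus $\lambda_1,\dots,\lambda_s$ form a blue clique, a contradiction.

Now suppose that $D(Y_1)\supsetneq\dots\supsetneq D(Y_{4t+2})$ for some intervals $Y_a$ of the minor.
For $a\le4t+1$, all the intervals $Y_b$ with $b>a$ lie in the same half of $D(Y_a)$.
As $Y_a$ contains the two middle vertices of $D(Y_a)$, they all lie on the same side of $Y_a$.
The same side occurs for at least $2t+1$ values of $a$.
We thus obtain a subsequence $Z_1,\dots,Z_{2t+1}$ with $Z_1<\dots<Z_{2t+1}$ or $Z_{2t+1}<\dots<Z_1$.
Let $\ell_1>\dots>\ell_{2t+1}\ge1$ be the levels of the sets $D(Z_a)$.

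If $x\in Z_a$ and $y\in Z_b$ with $b\ge a+2$, then both vertices lie in $D(Z_a)$ and the whole interval $Z_{a+1}$ lies between them.
Hence $\ell_{a+1}\le\delta(x,y)\le\ell_a$.
Put $J_a=[\ell_{2a},\ell_{2a-1}]$ for $a\in[t]$.
These are disjoint intervals of $[L]$.
For $a<b\le t$, some transversal of $Z_{2a-1},Z_{2b-1},Z_{2t+1}$ has color $3$.
One of its values $\delta_1,\delta_2$ lies in $J_a$ and the other one lies in $J_b$, so there is a blue pair between $J_a$ and $J_b$.
This is a blue $\cK^{(2)}_t$-minor in $\chi$, again a contradiction.
\end{proof}

The required colorings of pairs are lexicographic powers of Ramsey colorings.
Part~(i) of the next lemma is the construction behind~\eqref{eq-graphs} from~\cite{bckk,clfs}, and part~(ii) is an unbalanced variant of it.

\begin{lemma}\label{lem-pairs}
For every sufficiently large $t$, there is a red-blue coloring of the pairs from $[L]$ with no monochromatic $\cK^{(2)}_t$-minor in each of the following two settings:
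\begin{enumerate}[label=(\roman*)]
\item $L\ge t^{\Omega(\log t/\log\log t)}$;
\item $L\ge t^{\Omega(\log\log t/\log\log\log t)}$ and every blue clique has fewer than $\log t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lfloor t^{1/3}\rfloor$ and let $\psi$ be a red-blue coloring of the pairs from $[b]$.
Order $[b]^r$ lexicographically, and color a pair of sequences by applying $\psi$ to their entries in the first coordinate where they differ.
This is a coloring on $L=b^r=t^{\Omega(r)}$ vertices.

Fix a color and a number $u\ge2$ such that the cliques of this color in $\psi$ have at most $u$ vertices.
By induction, the cliques of this color in $[b]^r$ have at most $u^r$ vertices.
Let $\mu_r$ be the largest number of intervals in a complete minor of this color in $[b]^r$, with $\mu_0=1$.
The first coordinate splits $[b]^r$ into $b$ successive parts.
At most $b-1$ intervals of a minor meet more than one part.
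The remaining intervals occupy at most $u$ parts, and each part contains at most $\mu_{r-1}$ of them.
Thus $\mu_r\le b-1+u\mu_{r-1}$.
This implies $\mu_r+b\le u(\mu_{r-1}+b)$, and so
\begin{equation}\label{eq-product}
\mu_r<2bu^r.
\end{equation}

For part~(i), the bound of Erd\H{o}s~\cite{erdos47} allows us to take $u=\log t\ge2\log b$ for both colors.
With $r=\lfloor\log t/(3\log\log t)\rfloor$, inequality~\eqref{eq-product} gives $\mu_r<2t^{2/3}<t$.

For part~(ii), let $r=\lfloor\log\log t/(2\log\log\log t)\rfloor$ and color each pair from $[b]$ blue independently with probability $p=t^{-1/(4r)}$.
The expected number of blue cliques on $4r+1$ vertices is at most $(bp^{2r})^{4r+1}=o(1)$.
For $s=\lfloor t^{1/(3r)}\rfloor$, the expected number of red cliques on $s$ vertices is at most $(be^{-p(s-1)/2})^s$.
This is also $o(1)$, because $ps=(1-o(1))t^{1/(12r)}$ grows faster than $\log t$.
Hence we can choose $\psi$ with $u=t^{1/(3r)}$ for red and $u=4r$ for blue.
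For red, \eqref{eq-product} again gives $\mu_r<2t^{2/3}<t$.
For blue, we have $(4r)^r\le(\log\log t)^r\le\sqrt{\log t}$.
This bounds the size of the blue cliques and, by~\eqref{eq-product}, also gives $\mu_r<t$.
\end{proof}

We now put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm-minor}]
We first consider $k=3$.
For part~(i), color the triples from $V_L$ according to whether they are rising or falling.
By Lemma~\ref{lem-direction} with $m=L+2$, a monochromatic $\cB^{(3)}_{2L+5,4}$-minor would give $L+1$ distinct elements of $[L]$.
So we can take $w=4$ and $L=\lfloor(t-5)/2\rfloor$.
Part~(ii) follows from Lemmas~\ref{lem-pairs}(ii) and~\ref{lem-triples}(ii), applied with $\lfloor\sqrt{t/5}\rfloor$ in place of $t$.
Part~(iii) follows from Lemmas~\ref{lem-pairs}(i) and~\ref{lem-triples}(i), applied with $\lfloor t/5\rfloor$ in place of $t$.

To pass from $k$ to $k+1$, take the coloring of $k$-sets for $t'=\lfloor(t-2k-7)/8\rfloor$ and apply Lemma~\ref{lem-step}.
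The number of vertices changes from $N$ to $2^N$.
In part~(i), the width changes from $w$ to $4w+4$, so it depends only on the uniformity.
In parts~(ii) and~(iii), we use the lemma with $w=t'$.
The new coloring has no monochromatic minor of some band on at most $t$ vertices, and hence no monochromatic $\cK^{(k+1)}_t$-minor.
Since $t'=\Omega(t)$, all three bounds hold with a smaller constant $c$.
\end{proof}

\section{Proof of Proposition~\ref{prop-upper}}

We start with graphs.
The following argument is standard.
It uses the greedy embedding of Graham, R\"odl, and Ruci\'nski~\cite{grr}, which was applied to ordered graphs in~\cite{clfs}.
We include it to cover an arbitrary number of colors.

\begin{lemma}\label{lem-graph}
For fixed $d\ge 1$ and $q\ge 2$, every ordered graph $\cG$ on $n\ge2$ vertices with maximum degree at most $d$ satisfies $\log\OR(\cG;q)=O((\log n)^{2^q})$.
\end{lemma}

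\begin{proof}
Let $\Gamma$ be an ordered graph with no copy of $\cG$.
The \emph{density} of a vertex set $U$ is $2e(U)/|U|^2$, where $e(U)$ is the number of edges of $\Gamma$ inside $U$.
Let $\eta\in(0,1)$ and $\rho=\eta^d/(2dn)$.

We first show that every vertex set $S$ with $|S|\ge n$ has disjoint subsets $A$ and $B$, each of size at least $\rho|S|$, such that every vertex of $A$ has fewer than $\eta|B|$ neighbors in $B$.
Split $S$ into $n$ successive candidate sets, each of size at least $|S|/(2n)$.
We try to embed the vertices of $\cG$ from left to right, each into its own candidate set.
The image of a vertex must be adjacent to at least an $\eta$-fraction of the candidate set of each later neighbor, and these sets are then restricted to its neighborhood.
Every candidate set keeps at least $\eta^d|S|/(2n)$ vertices.
The procedure has to fail at some vertex.
At least a $(1/d)$-fraction of its candidates then fail because of the same later neighbor.
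We let $A$ be the set of these candidates and $B$ be the candidate set of that neighbor.

Next, we claim that for all integers $h\ge0$ and $m\ge1$, every set $S$ with $|S|\ge(2/\rho)^hm$ has a subset of size $2^hm$ and density at most $2^{-h}+2\eta$.
This is trivial for $h=0$.
For $h\ge1$, take $A$ and $B$ as above and apply induction to $A$ to get a set $A'$.
By Markov's inequality, at least half of the vertices of $B$ have at most $2\eta|A'|$ neighbors in $A'$.
Applying induction to these vertices gives a set $B'$ with $|B'|=|A'|$.
The density of $A'\cup B'$ is at most $\frac12(2^{-h+1}+2\eta)+\frac12\cdot2\eta=2^{-h}+2\eta$, which proves the claim.

We use the claim with $\eta=2^{-h}$ and $2^h\ge4dn$.
In this case $(2/\rho)^h\le2^{2dh^2}$ and the density is at most $3\cdot2^{-h}$.
Put $a_q=\lceil\log(12qdn)\rceil$ and $a_i=10da_{i+1}^2$ for $i=q-1,\dots,1$.
Suppose that the pairs of an ordered set $U_0$ with $\log|U_0|=1+2d\sum_{i=1}^qa_i^2$ are $q$-colored with no monochromatic copy of $\cG$.
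Applying the claim to the colors in turn, with $h=a_i$ for color $i$, we get sets $U_0\supseteq U_1\supseteq\dots\supseteq U_q$ whose sizes are powers of two.
They satisfy $|U_i|\ge2^{-2da_i^2}|U_{i-1}|$, and color $i$ has density at most $3\cdot2^{-a_i}$ in $U_i$.
The density of color $i$ in $U_q$ is therefore at most
\[3\cdot2^{-a_i+4d\sum_{j>i}a_j^2}\le3\cdot2^{-a_q}\le\frac1{4q},\]
where we used $\sum_{j>i}a_j^2\le2a_{i+1}^2$ for $i<q$.
On the other hand, $|U_q|\ge2$, so the $q$ densities add up to at least $1/2$.
This contradiction shows that $\log\OR(\cG;q)=O(a_1^2)=O((\log n)^{2^q})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-upper}]
Let $\partial\cH$ be the ordered $(k-1)$-uniform hypergraph on the vertex set of $\cH$ obtained by removing the last vertex from every hyperedge.
Its maximum degree is at most $d$.
We show that
\begin{equation}\label{eq-down}
\OR(\cH;q)\le(2q)^{M^{k-1}},\qquad\text{where } M=\OR(\partial\cH;q).
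\end{equation}

Consider a $q$-coloring of the $k$-subsets of an ordered set $S_0$ of size $(2q)^{M^{k-1}}$.
For $i=1,\dots,M$, let $v_i=\min S_{i-1}$.
Classify the other vertices $x\in S_{i-1}$ by the colors of the sets $e\cup\{v_i,x\}$, where $e$ runs over the $(k-2)$-subsets of $\{v_1,\dots,v_{i-1}\}$, and let $S_i$ be a largest class.
As long as $|S_{i-1}|\ge 2$, we have $|S_i|\ge|S_{i-1}|/(2q^{\binom{i-1}{k-2}})$.
Since $|S_0|\ge2^Mq^{\binom{M}{k-1}}$, all $M$ steps can be performed and $S_M$ is nonempty.

Every $(k-1)$-subset of $\{v_1,\dots,v_M\}$ receives the same color with each later vertex of $\{v_1,\dots,v_M\}\cup S_M$.
This defines a $q$-coloring of these $(k-1)$-subsets, which contains a monochromatic copy of $\partial\cH$.
The same vertices form a monochromatic copy of $\cH$, and~\eqref{eq-down} follows.

Applying~\eqref{eq-down} $k-2$ times, we reach an ordered graph $\cG$ on $n$ vertices with maximum degree at most $d$ and obtain $\OR(\cH;q)\le\tow_{k-1}(O(\OR(\cG;q)^2))$.
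Lemma~\ref{lem-graph} now gives the first bound.
The second one follows from the estimate $\OR(\cG;2)\le n^{O(\log n)}$ for ordered graphs of bounded degree~\cite{clfs}.
\end{proof}

\section{Proof of Corollary~\ref{cor-random}}

By Theorem~\ref{thm-minor}(i), there is a $2$-coloring on at least $\tow_{k-1}(ct)$ vertices that has no monochromatic copy of any ordered hypergraph with a $\cK^{(k)}_t$-minor.
So it suffices to find large complete minors.

For part~(i), let $t=\lfloor(n/\log^2n)^{1/k}\rfloor$ and fix $t$ disjoint intervals of $[n]$ of size $s=\lfloor n/t\rfloor$.
Consider any $k$ of them.
In each of $\lfloor s/(2k)\rfloor$ steps, reveal the hyperedge of $\cM$ containing a not yet covered vertex of the first interval.
At least $s/2$ vertices of each interval stay uncovered.
Hence each revealed hyperedge is a transversal of the $k$ intervals with conditional probability at least $(s/(2n))^{k-1}$.
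The probability that no transversal appears is at most $e^{-\Omega(n/t^k)}\le e^{-\Omega(\log^2n)}$.
By the union bound over at most $n$ choices of the $k$ intervals, $\cM$ has a $\cK^{(k)}_t$-minor with probability $1-o(1)$.

For part~(ii), let $\varepsilon=1/(2g)$ and $t=\lfloor n^{\varepsilon/(2k)}\rfloor$.
Select each $k$-subset of $[n]$ independently with probability $p=n^{1-k+\varepsilon}$.
For $2\le\ell\le g$, the expected number of Berge cycles of length $\ell$ is at most $n^\ell(n^{k-2}p)^\ell\le\sqrt n$.
With probability $1-o(1)$, we can thus destroy all these cycles by deleting at most $n$ hyperedges.
Any $k$ disjoint sets of size $\lfloor n/t\rfloor$ have $\Omega(n^{1+\varepsilon/2})$ selected transversals in expectation.
There are at most $(k+1)^n$ choices of these sets, so by the Chernoff bound, with probability $1-o(1)$, every choice has more than $n$ selected transversals.
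After the deletions, we obtain a hypergraph $H$ of girth larger than $g$ that has a $\cK^{(k)}_t$-minor in every ordering of its vertices.
Therefore $R(H;2)\ge\tow_{k-1}(ct)$.
\qed

\section{Open problems}\label{sec-open}

We have determined the height of the tower, but not the function at its top.
For two colors, our bounds read
\[\tow_{k-1}(\Omega(n))\le f_{k,d,2}(n)\le\tow_{k-1}\left(n^{O(\log n)}\right).\]
A superpolynomial top would improve the lower bound for complete hypergraphs in~\eqref{eq-clique}.
A polynomial top would separate two colors from three.
By~\eqref{eq-graphs}, it cannot be obtained from the reduction~\eqref{eq-down} alone.

\begin{problem}
Is there a constant $C$ such that $\OR(\cM;2)\le2^{n^C}$ for every ordered $3$-uniform matching $\cM$ on $n$ vertices?
\end{problem}

Our lower bounds for three and four colors have different forms, and we do not know whether this reflects the truth.

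\begin{problem}
Is $f_{3,1,3}(n)\le2^{n^{(\log n)^{o(1)}}}$?
\end{problem}

Finally, all our lower bounds come from matchings, and they match the general upper bound up to a quasipolynomial at the top.
It would be interesting to know whether matchings are extremal in a finer sense.

\begin{problem}
For fixed $d$ and $q$, is there a constant $C$ such that $f_{3,d,q}(n)\le f_{3,1,q}(n^C)$ for all sufficiently large $n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{survey}
M.~Balko.
\newblock A survey on ordered Ramsey numbers.
\newblock arXiv:2502.02155, 2025.

\bibitem{bckk}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l.
\newblock Ramsey numbers of ordered graphs.
\newblock {\em Electron. J. Combin.}, 27:P1.16, 2020.

\bibitem{bv22}
M.~Balko and M.~Vizer.
\newblock On ordered Ramsey numbers of tripartite 3-uniform hypergraphs.
\newblock arXiv:2211.05389, 2022.

\bibitem{bdrs}
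A.~Basu, D.~Dob\'ak, V.~R\"odl, and M.~Sales.
\newblock On Ramsey number of Steiner systems.
\newblock arXiv:2603.06799, 2026.

\bibitem{chll26}
W.~Chen, Z.~He, Q.~Lin, and M.~Liu.
\newblock Ordered Ramsey numbers of 3-uniform hypergraphs with bounded weak degeneracy.
\newblock arXiv:2609.16767, 2026.

\bibitem{clfs}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov.
\newblock Ordered Ramsey numbers.
\newblock {\em J. Combin. Theory Ser. B}, 122:353--383, 2017.

\bibitem{cfs09}
D.~Conlon, J.~Fox, and B.~Sudakov.
\newblock Ramsey numbers of sparse hypergraphs.
\newblock {\em Random Structures Algorithms}, 35(1):1--14, 2009.

\bibitem{cfs10}
D.~Conlon, J.~Fox, and B.~Sudakov.
\newblock Hypergraph Ramsey numbers.
\newblock {\em J. Amer. Math. Soc.}, 23(1):247--266, 2010.

\bibitem{cs16}
C.~Cox and D.~Stolee.
\newblock Ordered Ramsey numbers of loose paths and matchings.
\newblock {\em Discrete Math.}, 339(2):499--505, 2016.

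\bibitem{ds26}
N.~Dragani\'c and B.~Sudakov.
\newblock Ramsey numbers of sparse graphs: the power of many cliques.
\newblock arXiv:2612.02430, 2026.

\bibitem{erdos47}
P.~Erd\H{o}s.
\newblock Some remarks on the theory of graphs.
\newblock {\em Bull. Amer. Math. Soc.}, 53:292--294, 1947.

\bibitem{ehr65}
P.~Erd\H{o}s, A.~Hajnal, and R.~Rado.
\newblock Partition relations for cardinal numbers.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.

\bibitem{er52}
P.~Erd\H{o}s and R.~Rado.
\newblock Combinatorial theorems on classifications of subsets of a given set.
\newblock {\em Proc. London Math. Soc. (3)}, 2:417--439, 1952.

\bibitem{fox13}
J.~Fox.
\newblock Stanley--Wilf limits are typically exponential.
\newblock arXiv:1310.8378, 2013.

\bibitem{grr}
R.~L. Graham, V.~R\"odl, and A.~Ruci\'nski.
\newblock On graphs with linear Ramsey numbers.
\newblock {\em J. Graph Theory}, 35(3):176--192, 2000.

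\bibitem{grs}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\newblock {\em Ramsey Theory}.
\newblock Wiley, second edition, 1990.

\bibitem{hnwy}
X.~He, J.~Nie, Y.~Wigderson, and H.-H.~H. Yu.
\newblock Off-diagonal Ramsey numbers for linear hypergraphs.
\newblock Preprint, 2025.

\bibitem{ms14}
G.~Moshkovitz and A.~Shapira.
\newblock Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem.
\newblock {\em Adv. Math.}, 262:1107--1129, 2014.

\end{thebibliography}

\end{document}
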